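\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\nka}{${\sf NP}\subseteq{\sf coNP/poly}$}
\newcommand{\CFD}{\textsc{Connected $\cF$-Deletion}}
\newcommand{\CTW}{\textsc{Connected $\eta$-Treewidth Deletion}}
\newcommand{\mypara}[1]{\smallskip\noindent\textbf{\sffamily #1}\ }

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}

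\title{A Dichotomy for the Approximate Compression of Connected Minor-Hitting Sets, and a Tight Threshold for Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \CFD\ problem, we seek a connected set of at most $k$ vertices whose removal leaves no minor from a fixed finite family $\cF$. Polynomial-size $(1+\eps)$-approximate kernels are known when the remaining graph must be edgeless, acyclic or of bounded treedepth. Eiben, Majumdar and Ramanujan asked whether they also exist for bounded treewidth.

We show that they do not, unless \nka. For every $\eta\ge3$, \CTW\ has a $(2+\eps)$-approximate polynomial kernel and no $(2-\eps)$-approximate polynomial compression. Under the same hypothesis, we then classify all finite families $\cF$: a $(1+\eps)$-approximate polynomial compression exists for every $\eps>0$ if and only if $\cF$ avoids one explicit configuration. For example, such compressions exist for treewidth $\eta$ exactly when $\eta\le1$, and for pathwidth $\eta$ exactly when $\eta\le2$.
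\end{abstract}

\section{Introduction}

A polynomial kernel shrinks an instance with parameter $k$, in polynomial time, to an equivalent instance of size $k^{\cO(1)}$. Many vertex deletion problems have such kernels, but typically lose them once the solution has to be connected. This already happens for \textsc{Vertex Cover}, unless \nka~\cite{DomLS14}. Lokshtanov et al.~\cite{LokshtanovPRS17} showed that a small loss in accuracy can restore efficient preprocessing. In their framework, an $\alpha$-approximate kernel turns every $c$-approximate solution of the reduced instance into a $c\alpha$-approximate solution of the input. If the reduced instance may belong to a different problem, one speaks of an approximate \emph{compression}. A \emph{polynomial-size approximate kernelization scheme} (PSAKS) provides a $(1+\eps)$-approximate polynomial kernel for every fixed $\eps>0$.

The PSAKS for \textsc{Connected Vertex Cover}~\cite{LokshtanovPRS17} started a line of work on the following problem, where $\cF$ is a fixed nonempty finite family of graphs and $\cG$ is the class of graphs with no minor in $\cF$.

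\medskip
\noindent\fbox{\begin{minipage}{.96\textwidth}
\CFD\\
\textbf{Input:} A graph $G$ and an integer $k$.\\
\textbf{Parameter:} $k$\\
\textbf{Question:} Is there a set $S$ of at most $k$ vertices with $G[S]$ connected and $G-S\in\cG$?
\end{minipage}}
\medskip

When $\cG$ consists of the graphs of treewidth at most $\eta$, the problem is called \CTW. Earlier results are of two kinds.
\begin{itemize}
\item A PSAKS is known for hitting a finite set of induced subgraphs~\cite{EibenHR19}, for forests~\cite{Ramanujan19}, and for graphs of bounded treedepth~\cite{EibenMR22}.
\item Whenever $\cF$ contains a planar graph, there is a $(2+\eps)$-approximate polynomial compression, due to Ramanujan~\cite{Ramanujan21}.
\end{itemize}
Eiben, Majumdar and Ramanujan~\cite{EibenMR22} studied treedepth as a step towards treewidth, and asked whether \CTW\ has a PSAKS. The cases $\eta=0$ and $\eta=1$ are covered by the results above. We answer the question negatively in all other cases, and show that the factor $2$ is optimal from $\eta=3$ on.

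\begin{theorem}\label{thm:tw}
Let $\eps>0$. For every $\eta\ge2$, \CTW\ has a $(2+\eps)$-approximate polynomial kernel. Unless \nka, it has no $(2-\eps)$-approximate polynomial compression for $\eta\ge3$, and no $(3/2-\eps)$-approximate polynomial compression for $\eta=2$. The lower bound of $2-\eps$ also holds for \CFD\ whenever $\cF$ contains no planar graph.
\end{theorem}

This raises the question of what separates forests and bounded treedepth from bounded treewidth. The answer is a single configuration. The \emph{rope} $\Theta_p$ is obtained from a path with $p$ edges by replacing each edge with $p$ internally disjoint paths, each having $p$ inner vertices. The ends of the original path are the \emph{ends} of the rope. For a graph $H$ with an edge $e=ac$, let $H_{e,p}$ be obtained from $H-e$ and two copies of $\Theta_p$ by identifying an end of one copy with $a$, and an end of the other with $c$.

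\begin{definition}
The family $\cF$ is \emph{critical} if some graph $H\notin\cG$ has an edge $e$ such that $H_{e,p}\in\cG$ for all $p$.
\end{definition}

Informally, $\cF$ is critical if replacing an edge of some forbidden graph by a rope, and then cutting the rope in the middle, gives a permitted graph.

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha_0>1$ such that the following holds for every $\cF$.
\begin{enumerate}
\item If $\cF$ is not critical, then \CFD\ has a $(1+\eps)$-approximate polynomial compression for every $\eps>0$. If, in addition, $\cG$ is closed under subdividing edges and attaching pendant vertices, then the problem has a PSAKS.
\item If $\cF$ is critical, then \CFD\ has no $\alpha_0$-approximate polynomial compression, unless \nka.
\end{enumerate}
\end{theorem}

The graphs in $\cF$ need not be planar or connected. The compression outputs an instance of the same problem in which some vertices are declared undeletable. We remove this annotation only under the stated closure condition, so in general the dichotomy concerns compressions and not kernels.

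\begin{corollary}\label{cor}
Unless \nka, $(1+\eps)$-approximate polynomial compressions for all $\eps>0$ exist
\begin{enumerate}
\item for treewidth at most $\eta$ if and only if $\eta\le1$;
\item for pathwidth at most $\eta$ if and only if $\eta\le2$;
\item for a family $\cF$ of $2$-connected graphs if and only if some member of $\cF$ is a union of internally disjoint paths with the same two ends.
\end{enumerate}
\end{corollary}

In particular, connected deletion to outerplanar graphs and to graphs of bounded circumference has such compressions, and connected deletion to cactus graphs has a PSAKS.

\mypara{Related work and tools.}
Without the connectivity constraint, lossy kernels are known for planarization~\cite{JansenW25} and, with an exponent independent of $\eta$, for treewidth deletion~\cite{SharmaW26}. Our lower bounds are gap compositions in the sense of~\cite{LokshtanovPRS17}. They use the set cover gadget of~\cite{LundY94,Feige98} and a recursive amplification in the spirit of~\cite{HalperinK03}. Our algorithm starts from the near-protrusion decomposition of Fomin et al.~\cite{FominLMS12} and ends with protrusion replacement~\cite{BodlaenderFLPST16}. Like~\cite{LokshtanovPRS17,EibenMR22}, it preserves connectivity through the Steiner tree decomposition of Borchers and Du~\cite{BorchersD97}. Section~\ref{sec:chain} uses regular linked sequences of separations, a standard device of graph minor theory (see, e.g.,~\cite{BohmeKMM09}). The main new ingredients of the algorithm are Lemmas~\ref{lem:chain} and~\ref{lem:split}.

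\section{Preliminaries}

\mypara{Sets and Graphs:}
Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. A vertex set is \emph{connected} if it induces a connected graph. A \emph{separation} of $G$ is a pair $(L,R)$ with $L\cup R=V(G)$ and no edge between $L\setminus R$ and $R\setminus L$. Its \emph{separator} is $L\cap R$ and its \emph{order} is $|L\cap R|$. To \emph{glue} a graph at a vertex $v$ is to add a disjoint copy of it and identify one of its vertices with $v$. We freely use the theorems of Menger and Ramsey and the sunflower lemma.

\mypara{Minors and boundaried graphs:}
A \emph{deletion set} of $G$ is a set $S$ with $G-S\in\cG$. Membership in $\cG$ is decidable in polynomial time~\cite{RobertsonS95}, and $\cG$ has bounded treewidth if $\cF$ contains a planar graph~\cite{RobertsonS86}. There is a finite family $\cT$ such that $G\notin\cG$ if and only if $G$ contains a subdivision of a member of $\cT$. We call such a subdivision an \emph{obstruction}. Let $\Delta$ bound the number of vertices of the members of $\cT$. Every obstruction has maximum degree at most $\Delta$ and at most $\Delta$ components.

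A \emph{boundaried graph} is a graph with an ordered tuple of distinct vertices, its boundary. For boundaries of equal length, $G_1\oplus G_2$ is obtained from the disjoint union by identifying corresponding boundary vertices. Write $G_1\preceq G_2$ if $G_2\oplus K\in\cG$ implies $G_1\oplus K\in\cG$ for every $K$, and $G_1\equiv G_2$ if both directions hold. We have $G_1\preceq G_2$ whenever $G_1$ is a \emph{rooted minor} of $G_2$, that is, a minor in which each boundary vertex is represented by a branch set containing the corresponding boundary vertex of $G_2$.

As $\cG$ is definable in monadic second-order logic (MSO), $\equiv$ has finitely many classes for each boundary length~\cite{Courcelle90}. We fix a \emph{representative} of each class. The class of a boundaried graph is determined, in polynomial time, by testing it against all representatives. All constants below may depend on $\cF$ and $\eps$ and are built into the algorithms.

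\mypara{Treewidth:}
We need two algorithmic results.

\begin{proposition}[\cite{ArnborgLS91,Bodlaender96,Courcelle90}]\label{prop:mso}
Fix $\eta$ and an MSO formula with free vertex set variables. In polynomial time one can decide whether $\tw(G)\le\eta$ and, if so, find a tree decomposition of width at most $\eta$. On vertex-labelled graphs of treewidth at most $\eta$, the formula is evaluated by a deterministic bottom-up finite automaton on a binary parse tree, computable in polynomial time, in which each vertex is represented once. In particular, a smallest set satisfying the formula can be found in polynomial time.
\end{proposition}

\begin{proposition}[\cite{FominLMPS16}]\label{prop:apx}
For fixed $\eta$, one can find in polynomial time a set $X$ with $\tw(G-X)\le\eta$ and $|X|=\cO(x\log^{3/2}(x+1))$, where $x$ is the minimum size of such a set.
\end{proposition}

The trees of our tree decompositions have maximum degree at most three. For a subtree $T'$, let $P(T')$ be the set of vertices that occur only in bags of $T'$. Call $T'$ \emph{thin} if at most two tree edges leave it. If the width is at most $\eta$ and $T'$ is thin, then $P(T')$ has at most $2\eta+2$ neighbors in the decomposed graph. To \emph{close} a set of $m$ nodes of a thin subtree $T'$, add the nodes at which edges leave $T'$, and then all nodes of degree three in the smallest subtree spanning the chosen nodes. The closed set has at most $2m+4$ nodes, and all components left by deleting it from $T'$ are thin.

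\mypara{Approximate kernels and compressions:}
For an instance $(G,k)$, the \emph{value} of $S$ is $|S|$ if $S$ is a connected deletion set of size at most $k$, and $k+1$ otherwise. The least value is $\OPT(G,k)$. We assume $G\notin\cG$, so that $\OPT(G,k)\ge1$. It is also customary to give infeasible sets the value $\infty$. This makes no difference, since if a connected deletion set exists, then some component of $G$ is one.

\begin{definition}[\cite{LokshtanovPRS17}]
An \emph{$\alpha$-approximate polynomial compression} consists of two polynomial-time algorithms. The \emph{reduction algorithm} maps $(G,k)$ to an instance $I'$, of size $k^{\cO(1)}$, of a fixed parameterized optimization problem whose solutions have length at most $|I'|$. The \emph{solution-lifting algorithm} receives $(G,k)$, $I'$ and a $c$-approximate solution of $I'$, and returns a set of value at most $c\alpha\cdot\OPT(G,k)$. If $I'$ is an instance of the original problem, the compression is a \emph{kernel}.
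\end{definition}

\mypara{Sources of hardness:}
The lower bounds rest on the following results.

\begin{proposition}[\cite{DellM14}]\label{prop:dvm}
Let $t$ be a polynomial. Suppose that a polynomial-time player can decide whether at least one of $t(s)$ formulas of length at most $s$ is satisfiable, while sending $\cO(t(s)\log t(s))$ bits to a computationally unbounded player who does not see the input and may reply. Then \nka.
\end{proposition}

\begin{proposition}[\cite{Feige98}]\label{prop:sat}
There is $\delta_0>0$ for which the following is NP-hard. Given a CNF formula with three variables per clause and five occurrences per variable, distinguish whether it is satisfiable or every assignment violates at least a $\delta_0$ fraction of the clauses.
\end{proposition}

\begin{proposition}[\cite{AroraLMSS98,Raz98}]\label{prop:lc}
For every $\sigma>0$ there is a finite alphabet $\Lambda$ for which the following is NP-hard. The input is a bipartite graph without isolated vertices and a map $\pi_e:\Lambda\to\Lambda$ for each edge $e=uv$, where $u$ is on the left. A labelling $f$ satisfies $e$ if $\pi_e(f(u))=f(v)$. Distinguish whether some labelling satisfies all edges or every labelling satisfies at most a $\sigma$ fraction of them.
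\end{proposition}

\section{Lower bounds}

We replace the edge $e$ of a forbidden graph by a series of networks, one for each of many input instances. A solution has to cut one of the networks. The cut also connects a fixed set of terminals only if the corresponding instance is a yes-instance. Otherwise, the solution pays separately for cutting and for connecting.

\subsection{The Common Construction}

\begin{lemma}\label{lem:comp}
Let $\alpha\ge1$. Consider an NP-hard promise problem whose instances have an efficiently computable integer \emph{size} bounded by their length. Suppose that from any number of instances of the same size $n$ we can construct, in polynomial time, a graph $G$ and an integer $y\le n^{\cO(1)}$ such that, for $k=\lfloor\alpha y\rfloor$,
\begin{itemize}
\item if some input is a yes-instance, then $G$ has a connected deletion set of size at most $y$;
\item if all inputs are no-instances, then $G$ has none of size at most $k$.
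\end{itemize}
Then \CFD\ has no $\alpha$-approximate polynomial compression, unless \nka.
\end{lemma}

\begin{proof}
Given $t$ formulas of length at most $s$, the first player of Proposition~\ref{prop:dvm} reduces them to the promise problem and groups the results by size. For each group she constructs $(G,k)$, compresses it and sends the result. The second player returns an optimal solution, which she lifts. The lifted set has value at most $k$ exactly when the group contains a yes-instance. She sends $s^{\cO(1)}$ bits regardless of $t$, so Proposition~\ref{prop:dvm} applies with a sufficiently large polynomial $t(s)$.
\end{proof}

Fix $H\notin\cG$ with an edge $e=ac$, and an integer $k$. A \emph{route} between two vertices is a path whose interior consists of $k$ new vertices, followed by one or two \emph{active} vertices, followed by $k$ new vertices. The ends of routes are \emph{junctions}. A \emph{network} has two poles and is built from routes by series and parallel composition. It may have further active vertices, and further edges between active vertices. Given networks $N_1,\dots,N_t$, the graph $G$ consists of
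\begin{itemize}
\item $H-e$, together with the series composition of $N_1,\dots,N_t$ with poles $a$ and $c$;
\item a nonempty set of \emph{terminals}, each the only active vertex of its own route from $a$ to $c$;
\item a clique $\Omega\notin\cG$ of constant size $h$, with a distinguished vertex $\rho$;
\item some edges that join active vertices of the networks to $\rho$ and to terminals.
\end{itemize}

\begin{observation}\label{obs}
Let $S$ be a connected deletion set of $G$ with $|S|\le k$. Then $S$ meets $\Omega$, contains no junction, and contains an active vertex of every route that it meets. Moreover, $S$ contains all terminals, and for some $i$ it meets every path of routes between the poles of $N_i$.
\end{observation}

Indeed, $S$ meets $\Omega$ because $\Omega\notin\cG$. Being connected and of size at most $k$, it cannot reach a junction or a vertex of $H$. It must therefore meet every $a$--$c$ path of routes, since otherwise $H$ is a minor of $G-S$.

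\subsection{Critical Families}

\begin{lemma}\label{lem:critical}
Let $\alpha_0=1+\delta_0/9$. If $\cF$ is critical, then \CFD\ has no $\alpha_0$-approximate polynomial compression, unless \nka.
\end{lemma}

\begin{proof}
Let $H$ and $e$ witness criticality. We compose formulas from Proposition~\ref{prop:sat} with $n$ variables and $m=5n/3$ clauses. By taking disjoint copies, we may assume that $n$ exceeds any given constant. Put $y=h+m+n$ and create terminals $x_1,\dots,x_m$. The network $N_i$ consists of $n$ parallel routes, one for each variable of the $i$-th formula. The two active vertices of a route represent the two literals. Each is adjacent to $\rho$, and to $x_j$ if its literal occurs in the $j$-th clause of that formula.

If the $i$-th formula is satisfiable, let $S$ consist of $\Omega$, the terminals and the true literals of $N_i$. This set is connected and has size $y$. The graph $G-S$ consists of $H-e$ and two disjoint graphs glued at $a$ and $c$. Each is a series of bundles of parallel paths, with pendant paths at its two ends, and is thus a rooted minor of a large rope. Hence $G-S$ is a minor of some $H_{e,p}$ and lies in $\cG$.

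Suppose that all formulas are no-instances, and let $S$ and $i$ be as in Observation~\ref{obs}. Choose one literal in $S$ on each route of $N_i$. This assignment violates at least $\delta_0m$ clauses. The terminal of each violated clause is adjacent to a further literal in $S$, and a literal is adjacent to at most five terminals. So
\[|S|\ge m+n+\delta_0m/5=(1+\delta_0/8)(m+n)>\alpha_0y\]
for large $n$. Lemma~\ref{lem:comp} completes the proof.
\end{proof}

\subsection{Amplifying the Gap}

A \emph{formula} over a universe $U$ is a rooted tree whose inner nodes are AND and OR gates and whose leaves are labelled with elements of $U$. A \emph{selection} is a set of leaves obtained by descending from the root into all children of each AND gate and one child of each OR gate. It \emph{covers} the labels of its leaves. The formula is \emph{balanced} if every selection has exactly $|U|$ leaves.

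\begin{lemma}\label{lem:formula}
For every $\gamma\in(0,1)$, it is NP-hard to distinguish balanced formulas in which some selection covers $U$ from those in which every selection covers at most $\gamma|U|$ elements.
\end{lemma}

\begin{proof}
Let $J=\lceil2/\gamma\rceil$ and take an instance of Proposition~\ref{prop:lc} with $\sigma=1/(2J^2)$ and edge set $E$. Put $U_1=E\times\{0,1\}^\Lambda$. To a left vertex $u$ and a label $b$, assign the pairs $(e,z)$ with $u\in e$ and $z_{\pi_e(b)}=1$. To a right vertex $v$ and a label $b$, assign the pairs $(e,z)$ with $v\in e$ and $z_b=0$. Let $\varphi_1$ be the AND, over all vertices, of the OR, over all labels, of the AND of the assigned pairs. Its selections correspond to labellings. It is balanced, because each end of an edge $e$ contributes half as many leaves as there are pairs $(e,z)$. A labelling that satisfies all edges covers $U_1$.

In a no-instance, consider at most $J$ selections. They give each vertex a list of at most $J$ labels. Choosing labels from the lists at random shows that at most half of the edges can be satisfied by labels from the lists. For any other edge $e=uv$, at least a $2^{-2J}$ fraction of the vectors $z$ are $0$ on the image under $\pi_e$ of the list of $u$, and $1$ on the list of $v$. Thus the selections together miss at least a fraction $\vartheta=2^{-2J-1}$ of $U_1$.

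Obtain $\varphi_{i+1}$, over $U_1^{i+1}$, from $\varphi_i$ by replacing each leaf with label $u$ by a copy of $\varphi_1$ with labels in $\{u\}\times U_1$. These formulas are balanced, and in a yes-instance each has a selection covering its universe.

In a no-instance, take a selection of $\varphi_{i+1}$ that covers a fraction $a'$ of its universe. Suppose that the underlying selection of $\varphi_i$ covers a fraction $a$. Clearly $a'\le a$. If $a>\gamma$, then the covered labels occur on fewer than $1/\gamma$ selected leaves on average, so at least half of them occur on at most $J$. For each such label $u$, a $\vartheta$ fraction of $\{u\}\times U_1$ is missed. Hence $a'\le(1-\vartheta/2)a$. A constant number of rounds therefore brings the covered fraction down to $\gamma$, and the resulting formula has polynomial size.
\end{proof}

Call $\cF$ \emph{strongly critical} if some $H\notin\cG$ has an edge $e=ac$ such that gluing any two planar graphs of treewidth at most three to $H-e$, at $a$ and at $c$, gives a graph in $\cG$. Ropes are planar and have treewidth at most two, so such a family is critical.

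\begin{lemma}\label{lem:strong}
The family $\cF$ is strongly critical if it contains no planar graph, or if $\cG$ is the class of graphs of treewidth at most $\eta$ for some $\eta\ge3$.
\end{lemma}

\begin{proof}
In the second case take $H=K_{\eta+2}$. In the first case, $\cG$ contains all planar graphs. Call a graph \emph{tolerant} if gluing an arbitrary planar graph at each of its vertices always gives a graph in $\cG$. Edgeless graphs are tolerant, and members of $\cF$ are not. Let $H_0$ be a non-tolerant graph with the fewest edges, let $e$ be one of its edges, and let $H\notin\cG$ arise from $H_0$ by such a gluing. The graph $H_0-e$ is tolerant, and two planar graphs glued at a vertex form a planar graph. So $H$ and $e$ are as required.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\eps>0$. Unless \nka, there is no $(2-\eps)$-approximate polynomial compression for \CFD\ with $\cF$ strongly critical, and no $(3/2-\eps)$-approximate polynomial compression for \textsc{Connected $2$-Treewidth Deletion}.
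\end{lemma}

\begin{proof}
Fix a small $\gamma>0$ and a large odd constant $\ell$. We compose formulas from Lemma~\ref{lem:formula} over a common universe $U$ of size $n$. Put $y=h+n+n\ell$ and create a terminal $x_u$ for each $u\in U$. A leaf with label $u$ becomes a network containing a path of $\ell$ active vertices, whose first vertex is adjacent to $\rho$ and whose last vertex is adjacent to $x_u$. Each vertex of this \emph{active path} lies on its own route between the two poles. AND gates become parallel compositions, and OR gates become series compositions. This turns the $i$-th formula into $N_i$.

Adding an edge between the poles of a leaf network gives a subdivision of the join of $K_2$ with a path. This graph is planar and has treewidth at most three. Series and parallel compositions preserve the property that this holds after the poles are joined.

Suppose that a selection of the $i$-th formula covers $U$. Let $S$ consist of $\Omega$, the terminals and the active paths of the selected leaves. Then $S$ is connected, has size $y$, and separates the poles of $N_i$ within $N_i$. So $G-S$ arises from $H-e$ by gluing planar graphs of treewidth at most three at $a$ and $c$, and lies in $\cG$.

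Suppose that all formulas are no-instances, and let $S$ and $i$ be as in Observation~\ref{obs}. By induction on the formula, there is a selection such that $S$ meets all routes of all its leaves. Thus $S$ contains their $n$ active paths. At least $(1-\gamma)n$ elements $u$ are not covered. For each of them, $S$ connects $x_u$ to $\Omega$ without using a junction, and so contains the entire active path of a leaf labelled $u$. Hence $|S|\ge(2-\gamma)n\ell>(2-\eps)y$ for suitable $\gamma$ and $\ell$. Apply Lemma~\ref{lem:comp}.

For treewidth two, take $H=K_4$ and keep only the route through the middle vertex of each active path. The networks now have treewidth at most two, even after their poles are joined, so the argument for yes-instances is unchanged. For no-instances, $S$ contains the middle vertex of each selected leaf, and by connectivity at least half of its active path. Hence $|S|\ge(1/2+1-\gamma)n\ell>(3/2-\eps)y$.
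\end{proof}

\section{Deletion sets along a chain of separations}\label{sec:chain}

We now show that, if $\cF$ is not critical, the situation used above cannot occur. If a graph can be repaired at any one of many places along a chain, then one of these repairs can be replaced by a nearby set of constant size.

A \emph{chain} in a graph $\Gamma$ is a sequence of separations $(L_0,R_0),\dots,(L_n,R_n)$ with $L_{i-1}\subseteq L_i$ and $R_{i-1}\supseteq R_i$. Its $i$-th \emph{cell} is $R_{i-1}\cap L_i$, and the \emph{interior} of this cell is $V(\Gamma)\setminus(L_{i-1}\cup R_i)$.

\begin{lemma}\label{lem:chain}
Suppose that $\cF$ is not critical. For every $w$ there are $n$ and $M$ with the following property. Let $\Gamma$ have a chain with $n$ cells and separations of order at most $w$. Suppose that for each $i$, the interior of the $i$-th cell contains a deletion set $Q_i$ of $\Gamma$. Then, for some $i$, there is a deletion set $Q'$ with $|Q'|\le M$ such that each vertex of $Q'$ is joined to $Q_i$ by a path of length at most $M$ that avoids the intersection of all separators.
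\end{lemma}

\subsection{Finding Many Long Parallel Paths}

We first prove two lemmas that do not involve $\cF$.

\begin{lemma}\label{lem:hub}
Let $A$ and $Z$ be vertex sets of a graph, with $|Z|=j$. Let $V_0$ be the set of vertices $v\notin Z$ for which there are $j+1$ disjoint paths from $A$ to $Z\cup\{v\}$. Then $V_0$ is covered by at most $(j+1)|A|$ connected sets, each of which meets $A$ and is disjoint from some family of $j$ disjoint paths from $A$ to $Z$.
\end{lemma}

\begin{proof}
Assume $V_0\ne\emptyset$. A \emph{frame} consists of
\begin{itemize}
\item disjoint paths $P_1,\dots,P_j$ ending in $Z$, where only the first vertex $y_i$ of $P_i$ may lie in $A$;
\item a tree $\tau$ whose edges are named by distinct elements of $[j]$;
\item for each node $x$ of $\tau$, a vertex set $K_x$ all of whose components meet $A$.
\end{itemize}
We require the sets $K_x$ to be disjoint from each other and from the paths. If $i$ names an edge $xx'$, then $y_i$ must have neighbors in both $K_x$ and $K_{x'}$. Otherwise $y_i$ must lie in $A$. A frame exists with a single node and an empty set. Choose one in which $K=\bigcup_xK_x$ is largest.

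We claim that $A\cup N(K)\subseteq K\cup\{y_1,\dots,y_j\}$. A vertex of $A\cup N(K)$ outside $K$ and the paths could be added to some $K_x$. It remains to exclude a vertex $y\ne y_i$ of $P_i$ with a neighbor in some $K_x$. If $i$ names an edge, let $x'$ be its end in the component of $\tau-i$ not containing $x$. Otherwise let $x'$ be a new node with $K_{x'}=\emptyset$. Move the vertices of $P_i$ preceding $y$ into $K_{x'}$, and let the edge $i$ now join $x$ and $x'$. This is a frame with larger $K$, which proves the claim.

Thus $\{y_1,\dots,y_j\}$ meets every path from $A$ to a vertex outside $K$. As $Z\cap K=\emptyset$, it follows that $V_0\subseteq K$. Given a node $x$, root $\tau$ at $x$. For each edge $i$ with lower end $x'$, extend $P_i$ through $K_{x'}$ to $A$. We obtain $j$ disjoint paths from $A$ to $Z$ that avoid $K_x$. The components of the at most $j+1$ sets $K_x$ are the required sets.
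\end{proof}

A \emph{$p$-theta} from $A$ to $B$ consists of disjoint connected sets $K_A$ and $K_B$, meeting $A$ and $B$ respectively, and $p$ disjoint paths outside $K_A\cup K_B$. Each of these paths has at least $p$ vertices, one end adjacent to $K_A$, and the other end adjacent to $K_B$.

\begin{lemma}\label{lem:theta}
Let $j\le w$ and $N=pw^2(w+1)^2$. Let $A,B,Q$ be vertex sets of a graph $\Gamma$ with $|A|,|B|\le w$. Suppose that the set $U$ of vertices within distance $p$ of $Q$ avoids $A\cup B$, and that $\Gamma-Q$ has at most $j$ disjoint $A$--$B$ paths. Then one of the following holds.
\begin{enumerate}
\item For some $Q'\subseteq U$ with $|Q'|\le(w+1)N$, the graph $\Gamma-Q'$ has at most $j$ disjoint $A$--$B$ paths.
\item There are $j$ disjoint paths from $A$ to $B$, and a $p$-theta from $A$ to $B$ disjoint from them.
\end{enumerate}
\end{lemma}

\begin{proof}
Give capacity $1$ to the vertices of $U$ and capacity $N$ to all others. An $A$--$B$ separator of capacity less than $(j+1)N$ has at most $j$ vertices outside $U$, and its part in $U$ gives the first outcome. Otherwise there are $(j+1)N$ paths from $A$ to $B$ that respect the capacities. Let $\Gamma'$ be their union.

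A \emph{thread} is a maximal subpath inside $U$ of one of these paths that contains a vertex of $Q$. Threads are disjoint and have at least $2p+1$ vertices, all of degree two in $\Gamma'$. Deleting all threads leaves at most $j$ disjoint $A$--$B$ paths. Let $\cE$ be an inclusion-minimal family of threads with this property. Deleting fewer than $N$ threads leaves more than $jN$ of our paths, and $j$ vertices cannot meet them all. So $|\cE|\ge N$.

Take a separation $(L,R)$ of $\Gamma'-\bigcup\cE$ of order at most $j$, with the vertices of $A$ in $L$ and those of $B$ in $R$. Put $Z=L\cap R$. Restoring any one thread $E\in\cE$ gives $j+1$ disjoint $A$--$B$ paths. At most one of them uses $E$, and all others meet $Z$. Hence $|Z|=j$, and $j$ of the paths contain exactly one vertex of $Z$ each. The remaining path avoids $Z$, enters $E$ from a vertex $l_E\in L\setminus Z$, and leaves it to a vertex $r_E\in R\setminus Z$.

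Apply Lemma~\ref{lem:hub} in $L$ to $A$ and $Z$. Some resulting set $K_A$ contains $l_E$ for at least $N/(w(w+1))$ threads. Apply the lemma in $R$ to $B$ and $Z$. Some resulting set $K_B$ contains $r_E$ for at least $p$ of those threads. Joining the two accompanying families of paths at $Z$ gives the second outcome.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:chain}}

First, there is a single $p$ such that
\begin{equation}\label{eq:p}
H_{e,p}\notin\cG\quad\text{for every $H\notin\cG$ and every $e\in E(H)$.}
\end{equation}
Since $\cF$ is not critical, some $p$ works for all the finitely many members of $\cT$. For any other $H\notin\cG$, take an obstruction in $H$, a subdivision of $H'\in\cT$. If it avoids $e$, then $H-e\notin\cG$. Otherwise $e$ lies on the path representing an edge $e'$ of $H'$, and $H'_{e',p}$ is a minor of $H_{e,p}$.

\mypara{Making the chain regular.}
We repeatedly pass to shorter chains in which the interior of each cell still contains some $Q_i$. By taking $n$ large, we can keep the final chain as long as we need.

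By the sunflower lemma, we may assume that the separators are $D\cup\Sigma_i$, where $D$ and the sets $\Sigma_i$ are pairwise disjoint. Put $\Gamma_0=\Gamma-D$. By Ramsey's theorem, we may assume that the maximum number of disjoint $\Sigma_i$--$\Sigma_j$ paths in $\Gamma_0$ is the same number $\lambda$ for all $i<j$. For each $i$, Menger's theorem gives a separation between $(L_{2i},R_{2i})$ and $(L_{2i+1},R_{2i+1})$ whose separator consists of $D$ and $\lambda$ further vertices. We use these separations as the new chain. Now the sets $\Sigma_i$ are disjoint and have size $\lambda$, and there are $\lambda$ disjoint paths in $\Gamma_0$ that each meet every $\Sigma_i$ exactly once. We call these paths \emph{lanes}.

For a tuple $I$ of distinct lanes, let $\bL_i(I)$ and $\bR_i(I)$ be $\Gamma[L_i]$ and $\Gamma[R_i]$, with boundary $D$ followed by the vertices of $\Sigma_i$ on $I$. By Ramsey's theorem, we may assume the following.
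\begin{itemize}
\item The $\equiv$-classes of $\bL_i(I)$ and $\bR_i(I)$ do not depend on $i$. We denote them by $\bL(I)$ and $\bR(I)$.
\item The components of $\Gamma_0[R_i\cap L_j]$ induce the same partition of the lanes for all $i<j$. We call its classes \emph{bundles}.
\end{itemize}
The \emph{profile} of $I$ is the vector counting its lanes in each bundle. For $i<j$, a \emph{linkage from $I$ to $J$} is a family of disjoint $\Sigma_i$--$\Sigma_j$ paths in $\Gamma_0$, meeting $\Sigma_i\cup\Sigma_j$ only at their ends, in which the $s$-th path starts on the $s$-th lane of $I$ and ends on the $s$-th lane of $J$. Linkages preserve profiles.

\begin{claim}\label{cl:move}
If $I$ and $J$ have the same profile and $j-i\ge2\lambda+2$, then between $\Sigma_i$ and $\Sigma_j$ there is a linkage from $I$ to some reordering of $J$.
\end{claim}

\begin{proof}
We may treat each bundle separately. Delete the vertices of $\Sigma_i$ not on $I$ and those of $\Sigma_j$ not on $J$. A set of fewer than $|I|$ vertices misses a lane of $I$ and a lane of $J$. Since each vertex of $\Gamma_0$ lies in at most two cells, the set also misses a cell between $\Sigma_{i+1}$ and $\Sigma_{j-1}$. The two lanes are connected in that cell, so the set is not a separator. Apply Menger's theorem.
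\end{proof}

\begin{claim}\label{cl:equiv}
If there is a linkage from $I$ to $J$, then $\bL(I)\equiv\bL(J)$ and $\bR(I)\equiv\bR(J)$.
\end{claim}

\begin{proof}
Contracting the linkage gives $\bL(I)\preceq\bL(J)$. By Claim~\ref{cl:move}, there is a linkage from $J$ to a reordering $I\pi$ of $I$, so $\bL(I)\preceq\bL(J)\preceq\bL(I\pi)$. Permuting the boundaries in $\bL(I)\preceq\bL(I\pi)$ gives $\bL(I\pi)\preceq\bL(I\pi^2)\preceq\cdots$. Since $\pi$ has finite order, this sequence returns to $\bL(I)$. The proof for $\bR$ is symmetric.
\end{proof}

Call a profile \emph{safe} if $\bL(I)\oplus\bR(I)\in\cG$ for a tuple $I$ with that profile. By the two claims, the choice of $I$ does not matter.

\begin{claim}\label{cl:safe}
Let $i<j$, and let $\Gamma'$ be a subgraph of $\Gamma$ containing $\Gamma[L_i]$ and $\Gamma[R_j]$. Let $\kappa$ be the vector that gives, for each bundle, the maximum number of disjoint $\Sigma_i$--$\Sigma_j$ paths in $\Gamma'-D$ starting in that bundle. Then $\Gamma'\in\cG$ if and only if $\kappa$ is safe.
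\end{claim}

\begin{proof}
A maximum family of such paths is a linkage from some $I$ to some $J$, with profile $\kappa$. Contracting it shows that $\bL_i(I)\oplus\bR_j(J)$ is a minor of $\Gamma'$. So if $\Gamma'\in\cG$, then $\kappa$ is safe by Claim~\ref{cl:equiv}.

Conversely, by Menger's theorem $\Gamma'$ has a separation $(L,R)$ between $(L_i,R_i)$ and $(L_j,R_j)$ whose separator consists of $D$ and one vertex from each path. Take this separator as the boundary of both sides. Contracting the parts of the paths in $R$ shows that $\Gamma'[L]\preceq\bL_j(J)$. Similarly, $\Gamma'[R]\preceq\bR_i(I)$. If $\kappa$ is safe, then $\bL_j(J)\oplus\bR_i(I)\in\cG$ by Claim~\ref{cl:equiv}, and hence $\Gamma'\in\cG$.
\end{proof}

Applying Claim~\ref{cl:safe} to subgraphs that retain only some lanes between $\Sigma_i$ and $\Sigma_j$, we see that every profile below a safe profile is safe.

\mypara{Examining one block.}
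A \emph{block} consists of $2p+1$ consecutive cells, say between $\Sigma_i$ and $\Sigma_j$. Let $Q$ be one of the given deletion sets in the interior of its middle cell. In $\Gamma_0$, the distance from $Q$ to $\Sigma_i\cup\Sigma_j$ exceeds $p$. By Claim~\ref{cl:safe}, the vector $\kappa$ of $\Gamma-Q$ is safe.

For a bundle $\beta$, let $\Gamma_\beta$ be its component in $\Gamma_0[R_i\cap L_j]$. Let $N$ be as in Lemma~\ref{lem:theta}. Among the sets of at most $(w+1)N$ vertices within distance $p$ of $Q$ in $\Gamma_\beta$, choose $Q'_\beta$ to minimize the maximum number $\mu_\beta$ of disjoint $\Sigma_i$--$\Sigma_j$ paths in $\Gamma_\beta-Q'_\beta$. If $\mu$ is safe, then $\bigcup_\beta Q'_\beta$ is a deletion set by Claim~\ref{cl:safe}, and the lemma holds with $M=w(w+1)N$.

So suppose that $\mu$ is unsafe in every block. Move in unit steps from the safe vector $\min(\mu,\kappa)$ to $\mu$. At some step, a safe vector $\nu$ is followed by an unsafe vector $\nu+\mathbf1_\beta$. Here $\kappa_\beta\le\nu_\beta<\mu_\beta$. Apply Lemma~\ref{lem:theta} in $\Gamma_\beta$ with $\nu_\beta$ as the bound on the number of paths. Its first outcome contradicts the choice of $Q'_\beta$. Thus $\Gamma_\beta$ contains $\nu_\beta$ disjoint paths across the block, and a $p$-theta across the block disjoint from them.

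\mypara{Building two ropes.}
Let $\Sigma_0$ and $\Sigma_z$ be the first and last sets of the chain. By the pigeonhole principle, we find $2pw$ blocks with the same pair $(\nu,\beta)$, separated from each other and from both ends of the chain by at least $2\lambda+2$ cells. Using Claim~\ref{cl:move}, join their paths and thetas into $\nu_\beta+1\le w$ disjoint \emph{strands} from $\Sigma_0$ to $\Sigma_z$. In every other bundle $\beta'$, take $\nu_{\beta'}$ lanes as further strands. One strand carries at least $2p$ thetas.

Let $H$ consist of $\Gamma[L_0]\cup\Gamma[R_z]$ and, for each strand, an edge joining its ends. Let $e$ be the edge for the strand with $2p$ thetas. The strands contain a linkage from some $I$ to some $J$ with the unsafe profile $\nu+\mathbf1_\beta$. Since $\bL_0(I)\oplus\bR_z(J)$ is a minor of $H$, Claim~\ref{cl:equiv} gives $H\notin\cG$.

Let $\Gamma'$ be the union of $\Gamma[L_0]$, $\Gamma[R_z]$ and the strands, minus one edge of the special strand between its $p$-th and $(p+1)$-st thetas. Its vector is $\nu$, so $\Gamma'\in\cG$ by Claim~\ref{cl:safe}. But $H_{e,p}$ is a minor of $\Gamma'$, contradicting~\eqref{eq:p}. \qed

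\section{Approximate compression for \CFD}

Throughout this section, $\cF$ contains a planar graph. By Lemma~\ref{lem:strong}, this includes every family that is not critical. Let $\eta$ bound the treewidth of $\cG$, put $r=3(\eta+1)$, and fix $0<\eps\le1$.

\paragraph{Overview of the Algorithm.}
\begin{itemize}
\item \textbf{Phase 1:} We find a small set $Y$ such that only polynomially many components of $G-Y$ matter for the obstructions. Every small solution contains all but $r$ neighbors of each component (Section~\ref{sec:dec}).
\item \textbf{Phase 2:} A solution may need many vertices to hit the obstructions in one component. We split each component into boundedly many parts so that every solution is either simple there, or loses a constant fraction of its size in each part. After $\cO(\log k)$ rounds we have polynomially many parts (Section~\ref{sec:split}).
\item \textbf{Phase 3:} We mark optimal partial solutions for all parts, together with small Steiner trees. The marked set contains a near-optimal solution (Section~\ref{sec:mark}). We then shrink the unmarked graph (Section~\ref{sec:shrink}).
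\end{itemize}

\subsection{Decomposing the Input Graph}\label{sec:dec}

The next lemma is a variant of the decomposition in~\cite{FominLMS12}.

\begin{lemma}\label{lem:dec}
Given $G$, a set $X$ with $\tw(G-X)\le\eta$, and an integer $q$, one can compute in polynomial time a set $Y\supseteq X$, a family of \emph{relevant} components of $G-Y$, and an edge set $E_0$, each of cardinality $(|X|+q)^{\cO(1)}$, with the following properties. Let $G^*$ be induced by $Y$ and the relevant components, and let $|S|\le q$.
\begin{enumerate}
\item Let $G^\circ$ arise from $G^*$ by deleting any edges that have an end in $Y$ and are not in $E_0$. If $G^\circ-S\in\cG$, then $|N_G(C)\setminus S|\le r$ for every component $C$ of $G-Y$.
\item If $G^*-S\in\cG$, then $G-S\in\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct $x,y\in X$, consider the $x$--$y$ paths with nonempty interior in $G-X$. If $q+\eta+2$ of them are internally disjoint, \emph{keep} such a family. Otherwise, choose fewer than $q+\eta+2$ vertices of $G-X$ meeting all of them. In a tree decomposition of $G-X$ of width at most $\eta$, take a node containing each chosen vertex and close this set of nodes. Let $Y$ consist of $X$ and the bags of the closed set. Each component $C$ of $G-Y$ has at most $2\eta+2$ neighbors in $Y\setminus X$, and any two of its neighbors in $X$ are joined by a kept family.

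Let $E_0$ consist of the edges of kept paths that have an end in $Y$. Declare relevant every component that meets a kept path. Each path contributes at most $2|Y|$ edges and $|Y|$ components. If $G^\circ-S\in\cG$, any two vertices of $(N(C)\cap X)\setminus S$ are joined by $\eta+2$ internally disjoint paths in $G^\circ-S$. They therefore share a bag in a tree decomposition of this graph of width at most $\eta$. By the Helly property of subtrees, all these vertices lie in one bag. This proves the first property.

Next, for every tuple $A$ of at most $r$ vertices of $Y$ and every $\equiv$-class, consider the components $C$ with $A\subseteq N(C)$ for which $G[C\cup A]$, with boundary $A$, lies in that class. Declare $q+\Delta|Y|+\Delta+1$ of them relevant, or all of them if there are fewer.

Suppose that $G^*-S\in\cG$, and restore the other components one at a time. Assume that restoring $C$ first creates an obstruction $O$ avoiding $S$. The set $A=N(C)\setminus S$ has at most $r$ vertices, and $O$ meets at most $\Delta|Y|+\Delta$ components of $G-Y$. Hence some relevant component $C'$ avoids both $S$ and $O$ and satisfies $G[C'\cup A]\equiv G[C\cup A]$. The union of $O-C$ and $G[C'\cup A]$ is then outside $\cG$. It avoids $S$ and was present before $C$ was restored, a contradiction.
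\end{proof}

\subsection{Splitting Regions with Hard Solutions}\label{sec:split}

Fix an output of Lemma~\ref{lem:dec}, and a tree decomposition of width at most $\eta$ of each relevant component. A \emph{region} is a set $P=P(T_P)$, given together with a thin subtree $T_P$ of one of these decompositions.

A \emph{task} is a triple $(P,A,K)$, where $P$ is a region, $A\subseteq N(P)$ has at most $r+2\eta+2$ vertices, and $K$ is a representative with boundary $A$. Its \emph{host} is $\Gamma=K\oplus G[P\cup A]$, and its \emph{anchors} are the vertices of $N(P)\setminus A$. One should think of the anchors as belonging to the solution, and of $K$ as the rest of the graph after deletion. A connected subset of $P$ is \emph{anchored} if it has a neighbor among the anchors. A \emph{solution of the task} is a deletion set $U\subseteq P$ of $\Gamma$ all of whose components are anchored.

\begin{definition}
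Let $s$ be a constant. A solution $U$ of a task is \emph{simple} if there are $Z\subseteq U$ and $B\subseteq P$, with $|Z|\le s$ and $|B|\le\eps|U|$, such that $Z\cup B$ is a deletion set of the host and each component of $G[Z\cup B]$ meets $Z$ or is anchored. Otherwise $U$ is \emph{hard}.
\end{definition}

\begin{lemma}\label{lem:split}
If $\cF$ is not critical, there are constants $s$, $N$ and $\delta>0$ for which the following holds. For every task $(P,A,K)$, one can compute in polynomial time a closed set of at most $2N+4$ nodes of $T_P$ such that
\[|U\cap P(T')|\le(1-\delta)|U|\]
for every hard solution $U$ and every component $T'$ left by deleting these nodes from $T_P$.
\end{lemma}

\begin{proof}
Let $w$ be $\eta+1$ plus the largest number of vertices of a representative that can occur in a task. Take $n$ and $M$ from Lemma~\ref{lem:chain}. Choose $m$ so that every list of $m$ sets of size at most $2\eta+2$ contains a sunflower with $(2\eta+3)n$ members. Put
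\[\delta=\frac{\eps^2}{2m},\qquad s=\max\{M+2\eta+2,\ \lceil2M(M+1)/\eps\rceil\}.\]
Call a subtree $T'$ of $T_P$ \emph{heavy} if some hard solution $U$ satisfies $|U\setminus P(T')|\le\delta|U|$. A subtree containing a heavy subtree is heavy.

\begin{claim}\label{cl:heavy}
For a sufficiently large constant $N$, there are no $N$ disjoint heavy subtrees.
\end{claim}

\begin{proof}
Suppose there are, and choose a node in each. The smallest subtree spanning the chosen nodes has maximum degree at most three. So some path in it contains $\Omega(\log N)$ nodes that are chosen or have degree three. For large $N$, this gives edges $f_0,\dots,f_{3m}$, in order along a path, with a chosen node in the part of $T_P$ between any two consecutive edges. Each edge lies in at most one of our subtrees. Hence a whole heavy subtree lies between $f_{3i-3}$ and $f_{3i}$ for each $i\in[m]$.

The edges $f_0,f_3,\dots,f_{3m}$ define separations of $G[P]$. Adding $V(K)$ to both sides of each gives a chain in the host $\Gamma$, of order at most $w$. For each $i\in[m]$ there is a hard solution $U_i$ whose part $B_i$ outside the interior of the $i$-th cell has size at most $\delta|U_i|$.

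Let $c$ be the minimum size of a solution of the task. Then $c\le|U_i|<c/\eps$, since otherwise $U_i$ is simple with $Z=\emptyset$. Also $|U_i|>s$, since otherwise $U_i$ is simple with $B=\emptyset$. In particular, the set $B^*=\bigcup_iB_i$ has size at most $m\delta c/\eps=\eps c/2$.

An unanchored component of $G[B_i]$ has a neighbor in the interior of the $i$-th cell, and so meets one of the two separators bounding that cell. These separators have at most $2\eta+2$ vertices in $P$. Let $\cC_i$ be the set of unanchored components of $G[B^*]$ that meet $B_i$. It follows that $|\cC_i|\le2\eta+2$, and that each member of $\cC_i$ meets the $i$-th cell. Choose $(2\eta+3)n$ indices whose sets $\cC_i$ form a sunflower with core $\cC$. Let $B$ be the union of the members of $\cC$ and the anchored components of $G[B^*]$.

Merge consecutive cells so that $n$ cells remain, each containing the cells of $2\eta+3$ chosen indices. The members of $\cC_i\setminus\cC$ are disjoint for different chosen indices. So in each merged cell, there is an index $i$ for which these members avoid both bounding separators. Being connected, they lie in the interior of the merged cell. Consequently, so does $Q_i=U_i\setminus B$, which is a deletion set of $\Gamma-B$.

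Apply Lemma~\ref{lem:chain} to $\Gamma-B$. For one of these indices $i$, we obtain a deletion set $Q'$ of $\Gamma-B$ and at most $M$ paths of length at most $M$ joining its vertices to $Q_i$. The paths avoid $V(K)$, so they lie in $P$. Let $Z$ consist of their ends in $Q_i$ and one vertex of $U_i$ from each member of $\cC$. Let $B'$ be the union of $B$ and the paths. Then $|Z|\le s$ and
\[|B'|\le\eps c/2+M(M+1)\le\eps|U_i|.\]
The set $Z\cup B'$ is a deletion set of $\Gamma$, and each of its components meets $Z$ or is anchored. So $U_i$ is simple, a contradiction.
\end{proof}

Root $T_P$. While the remaining tree is heavy, choose a deepest node whose subtree in the remaining tree is heavy, record the node, and delete that subtree. By Claim~\ref{cl:heavy}, fewer than $N$ nodes are recorded. No component of $T_P$ minus the recorded nodes is heavy, so closing the recorded set gives the required set.

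It remains to test whether a subtree $T'$ is heavy. Label the vertices of $G[P]$ by their neighbors in $A$ and by whether they are adjacent to an anchor. Being a solution is then an MSO property of $U$. The conditions in the definition of a simple solution, apart from the bound on $|B|$ and with $Z$ existentially quantified, form an MSO property of $(U,B)$. Take the two automata from Proposition~\ref{prop:mso}. For a node of the parse tree and a choice of $U$ below it, record
\begin{itemize}
\item the state of the first automaton, and the sizes of $U$ and $U\cap P(T')$ below the node;
\item for each state of the second automaton, the least size of a choice of $B$ below the node that leads to this state, or $\infty$ if there is none.
\end{itemize}
There are only $(|P|+2)^{\cO(1)}$ possible records. The attainable records at a node are computed from those at its children. The records at the root determine whether $T'$ is heavy.
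\end{proof}

\subsection{Marking a Near-Optimal Solution}\label{sec:mark}

We use the construction of Borchers and Du~\cite{BorchersD97}. We include its proof because we need the pieces to cover the original tree.

\begin{lemma}\label{lem:pieces}
Let $t=2^{\lceil2/\eps\rceil}+1$, and let $\Phi$ be a tree in which a nonempty set of leaves are called terminals. Then $\Phi$ is a union of subtrees, called \emph{pieces}, with at most $(1+\eps)|E(\Phi)|$ edges in total. Each piece contains between $1$ and $t$ terminals, and the terminal sets of the pieces form a connected hypergraph.
\end{lemma}

\begin{proof}
Assume that there are more than $t$ terminals. Remove the pendant subtrees without terminals; at the end, each is added to one piece containing its attachment vertex. By suppressing vertices of degree two and inserting edges of length zero, view the rest as a rooted full binary tree with edge lengths, whose leaves are the terminals. For an inner node $v$, let $p(v)$ be the path that goes to the right child and then follows left children to a leaf. These paths are edge-disjoint.

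Put $b=\lceil2/\eps\rceil$. For some residue modulo $b$, the paths $p(v)$ of the inner nodes whose depth has that residue have total length at most $|E(\Phi)|/b$. Cut the tree at these nodes, and add $p(v)$ to each of the at most two parts containing $v$. Every part now has between $1$ and $2^b+1$ terminals, and adjacent parts share a terminal. The total length is at most $(1+2/b)|E(\Phi)|$.
\end{proof}

\begin{lemma}\label{lem:mark}
Let $\alpha=1+2\eps$ if $\cF$ is not critical, and $\alpha=2+\eps$ otherwise. Given $(G,k)$ and a set $X$ of size $\cO(k^2)$ with $\tw(G-X)\le\eta$, one can compute in polynomial time a set $W$ of size $k^{\cO(1)}$ with the following property. If $G$ has a connected deletion set $S$ with $|S|\le k$, then $W$ contains a connected deletion set of size at most $\alpha|S|$.
\end{lemma}

\begin{proof}
If $\tw(G)\le\eta+r$, compute an optimal solution by Proposition~\ref{prop:mso} and output it, or output the empty set if there is none of size at most $k$. Otherwise apply Lemma~\ref{lem:dec} with $q=3k$. We first assume that $\cF$ is not critical.

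\mypara{The forest of tasks.}
The roots are all tasks $(C,A,K)$ in which $C$ is a relevant component and $|A|\le r$. For a task $(P,A,K)$ of depth less than $d=\lceil\delta^{-1}\ln k\rceil+1$, apply Lemma~\ref{lem:split}. The sets $P'=P(T')$ of the resulting components are its \emph{parts}. Its children are all tasks $(P',A',K')$ in which $P'$ is a part and $A'\setminus P=A\cap N(P')$. Since $|N(P')\cap P|\le2\eta+2$, each task has boundedly many children. The forest therefore has $k^{\cO(1)}$ tasks.

Let $Y^*$ consist of $Y$ and the bags of all nodes returned by Lemma~\ref{lem:split}. Then $|Y^*|=k^{\cO(1)}$, and $N(P)\subseteq Y^*$ for every task in the forest. The set $W$ consists of $Y^*$ and the following sets, whenever they exist and have at most $2k$ vertices.
\begin{enumerate}
\item[(a)] For each $L\subseteq Y^*$ with $1\le|L|\le t$, a smallest connected set containing $L$.
\item[(b)] For each task in the forest, and each family $\cL$ of at most $s$ sets of at most $t$ anchors, a smallest solution $U'$ of the task such that each $L\in\cL$ lies in one component of $G[U'\cup L]$.
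\end{enumerate}
The sets in (a) are Steiner trees with boundedly many terminals, computable in polynomial time~\cite{DreyfusW71}. The sets in (b) are computed by Proposition~\ref{prop:mso}. Clearly $|W|=k^{\cO(1)}$.

\mypara{Replacing a solution.}
Let $S$ be a connected deletion set with $|S|\le k$. It meets $Y$. Otherwise it would lie in one component $C$ of $G-Y$, and Lemma~\ref{lem:dec} would give $|N(C)|\le r$. Since $G-N(C)$ is the disjoint union of $G[C]$ and a subgraph of $G-S$, we would get $\tw(G)\le\eta+r$.

Fix a spanning tree $T_S$ of $G[S]$. For a set $P$ disjoint from $Y$, each component of $T_S[S\cap P]$, together with its edges of $T_S$ to $N(P)$, forms a tree. Its vertices in $N(P)$ are leaves, and there is at least one. Take them as terminals and apply Lemma~\ref{lem:pieces}. We call the resulting subtrees the \emph{pieces of $P$}. For a piece $\Phi$, let $L_\Phi$ be its set of terminals and $\iota(\Phi)$ the number of its other vertices.

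We maintain a deletion set $Q$ of $G^*$, initially $S\cap V(G^*)$, and process the relevant components one by one, recursively. When a region $P$ is reached, $Q$ still agrees with $S$ on $P\cup N(P)$. Put $A=N(P)\setminus S$, and let $K$ represent $G^*-(Q\cup P)$ with boundary $A$. By Lemma~\ref{lem:dec} and the definition of children, $(P,A,K)$ is a task of the forest. The set $U=S\cap P$ is a solution of it, because $S$ is connected and meets $Y$.

If $U$ is hard, process the parts of this task in turn. By Lemma~\ref{lem:split}, at depth $d$ we have $|U|\le(1-\delta)^dk<1$, and an empty solution is simple. So the recursion stays within the forest.

If $U$ is simple, with witnesses $Z$ and $B$, call $P$ \emph{final}. \emph{Select} at most $s$ pieces of $P$ that cover $Z$, and let $\cL$ consist of their terminal sets. The non-terminal vertices of the selected pieces, together with $B$, form a solution of the task that connects every set in $\cL$. It has at most $|U|+|B|\le2k$ vertices. So (b) provides a set $U'_P\subseteq W$ with
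\begin{equation}\label{eq:local}
|U'_P|\le\sum_{\Phi\text{ selected in }P}\iota(\Phi)+\eps|S\cap P|.
\end{equation}
Replace $Q\cap P$ by $U'_P$. By the choice of $K$, the set $Q$ remains a deletion set of $G^*$.

\mypara{Connectivity and size.}
Call the irrelevant components final as well, with no selected pieces. The final sets are pairwise disjoint and non-adjacent. Let $Y_S$ be the set of vertices of $S$ outside them, so $\emptyset\ne Y_S\subseteq Y^*$. Consider the pieces of all final sets, and regard each edge of $T_S$ inside $Y_S$ as a further piece with two terminals. The pieces have at most $(1+\eps)(|S|-1)$ edges in total, and their terminal sets form a connected hypergraph on $Y_S$. Hence $\sum_\Phi(|L_\Phi|-1)\ge|Y_S|-1$. Since $\iota(\Phi)=|E(\Phi)|-(|L_\Phi|-1)$, we get
\begin{equation}\label{eq:global}
|Y_S|+\sum_\Phi\iota(\Phi)\le(1+\eps)|S|.
\end{equation}

Let $S'\subseteq W$ consist of $Y_S$, all sets $U'_P$, and the set from (a) for $L_\Phi$ for every unselected piece $\Phi$. Each set $L_\Phi$ lies in one component of $G[S']$, and each component of $G[U'_P]$ is adjacent to $Y_S$. So $S'$ is connected. An unselected piece contributes at most $\iota(\Phi)$ vertices outside $Y_S$. Thus \eqref{eq:local} and \eqref{eq:global} give $|S'|\le(1+2\eps)|S|\le3k$. As $S'$ contains $Q$, it is a deletion set of $G^*$, and by Lemma~\ref{lem:dec} also of $G$.

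Finally, if $\cF$ is critical, use only the root tasks, take $s=0$, and make every relevant component final with $Z=\emptyset$ and $B=U$. The last term of \eqref{eq:local} becomes $|S\cap P|$, and the same argument gives $|S'|\le(2+\eps)|S|\le3k$.
\end{proof}

\subsection{Shrinking the Unmarked Graph}\label{sec:shrink}

\begin{lemma}\label{lem:shrink}
Given $(G,k)$, a set $X$ with $\tw(G-X)\le\eta$, and a set $W$, one can compute in polynomial time a graph $G'$ of size $(|X|+|W|+k)^{\cO(1)}$ with $G'[W]=G[W]$, such that every $S\subseteq W$ with $|S|\le k$ is a deletion set of $G'$ if and only if it is one of $G$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dec} to $X\cup W$ with $q=k$. Consider each relevant component $C$, each $A\subseteq N(C)$ with $|A|\le r$, and each representative $K$ with $K\oplus G[C\cup A]\notin\cG$. Find an obstruction in this graph by deleting edges greedily, and save its at most $\Delta r$ edges between $C$ and $A$. Obtain $G^\circ$ from $G^*$ by deleting every edge between $Y$ and $V(G^*)\setminus Y$ that is neither saved nor in $E_0$. Then $G^\circ[C\cup A]\equiv G[C\cup A]$ for all such $C$ and $A$.

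Let $S\subseteq W$ with $|S|\le k$. If $G-S\in\cG$, then $G^\circ-S\in\cG$. Conversely, suppose that $G^\circ-S\in\cG$. By Lemma~\ref{lem:dec}, each set $A=N_G(C)\setminus S$ has at most $r$ vertices. We can therefore restore the deleted edges, one component at a time, without leaving $\cG$. So $G^*-S\in\cG$, and hence $G-S\in\cG$.

Only polynomially many vertices of $G^\circ-Y$ have a neighbor in $Y$. In a tree decomposition of $G^\circ-Y$ of width at most $\eta$, choose a node containing each of them, and close this set of nodes. For each remaining subtree $T'$, the set $P=P(T')$ has at most $2\eta+2$ neighbors in $G^\circ$, none of them in $Y$. Replace $G^\circ[P\cup N(P)]$, with boundary $N(P)$, by its representative. This does not change which subsets of $W$ are deletion sets, and the resulting graph $G'$ has polynomial size.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{lemma}\label{lem:final}
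For $\alpha$ as in Lemma~\ref{lem:mark}, \CFD\ has an $\alpha$-approximate polynomial compression. If $\cG$ is closed under subdividing edges and attaching pendant vertices, it has an $\alpha$-approximate polynomial kernel.
\end{lemma}

\begin{proof}
We compress to the variant with input $(G',W,k)$ in which solutions must be subsets of $W$.

\mypara{Reduction Algorithm:}
Compute $X$ by Proposition~\ref{prop:apx}. If $X$ exceeds the bound of $\cO(k^2)$ that holds when a deletion set of size $k$ exists, then every set is optimal, and we output a fixed instance. Otherwise compute $W$ by Lemma~\ref{lem:mark} and $G'$ by Lemma~\ref{lem:shrink}, and output $(G',W,k)$. Since values are capped at $k+1$, the two lemmas give $\OPT(G',W,k)\le\alpha\cdot\OPT(G,k)$.

\mypara{Solution-lifting Algorithm:}
A solution of value at most $k$ is a connected deletion set of $G$ by Lemma~\ref{lem:shrink}, and we return it. Otherwise we return any set. The value never increases, so the compression is $\alpha$-approximate.

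\mypara{Removing the annotation:}
Suppose that $\cG$ has the closure properties. If $\tw(G')\le\eta+1$, we solve $(G',W,k)$ optimally by Proposition~\ref{prop:mso}; the reduction outputs a fixed instance, and the lifting returns this solution. Otherwise, obtain $G''$ by subdividing $k$ times every edge of $G'$ with an end outside $W$, and output $(G'',k)$. By the closure properties, a deletion set of $G'$ inside $W$ is also one of $G''$. So $\OPT(G'',k)\le\OPT(G',W,k)$.

Let $S''$ be a connected deletion set of $G''$ with $|S''|\le k$. If it avoids $W$, then it lies within a single vertex $v$ of $G'$ and the interiors of the subdivided edges at $v$. Then $G'-v$ is a minor of $G''-S''$, contradicting $\tw(G')>\eta+1$. So $S''$ meets $W$, and cannot reach any vertex of $V(G')\setminus W$. Consequently, $S''\cap W$ is connected and $G'-(S''\cap W)$ is a minor of $G''-S''$. We lift $S''\cap W$ as before.
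\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
For $\eta\ge2$, the graphs of treewidth at most $\eta$ exclude a planar minor and have both closure properties. So Lemma~\ref{lem:final} gives the kernel. The lower bounds follow from Lemmas~\ref{lem:strong} and~\ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A family that is not critical contains a planar graph by Lemma~\ref{lem:strong}, and the first part follows from Lemma~\ref{lem:final} with $\eps/2$ in place of $\eps$. The second part is Lemma~\ref{lem:critical}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\cG$ excludes some rope, then $\cF$ is not critical. This covers treewidth at most one. For $\eta\ge2$, the graph $H=K_{\eta+2}$ witnesses criticality for treewidth.

The same $H$ works for pathwidth $\eta\ge3$. Indeed, $H-ac$ has the path decomposition with the two bags $V(H)\setminus\{c\}$ and $V(H)\setminus\{a\}$. A rope has a path decomposition of width at most three with a prescribed end in the first bag, and we attach one on either side.

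Next, suppose that $\Theta_4$ has a path decomposition of width at most two. Let $u$ and $v$ be the ends of four of its parallel paths. They share a bag, and the first and last bags containing both have at most one other vertex each. The interior of one of the four paths avoids these two bags. As it is connected and adjacent to both $u$ and $v$, it occurs only between them. An edge of this interior then lies in a bag with $u$ and $v$, a contradiction. So pathwidth at most two excludes a rope.

Finally, the $2$-connected minors of ropes are exactly the $2$-connected unions of internally disjoint paths with the same two ends. If $\cF$ contains one, then $\cG$ excludes a rope. Otherwise $\cG$ contains all ropes. Take a minor-minimal $H\notin\cG$ and any edge $e$. All $2$-connected components of $H_{e,p}$ lie in $\cG$, and hence so does $H_{e,p}$.
\end{proof}

\section{Conclusions}

Assuming ${\sf NP}\not\subseteq{\sf coNP/poly}$, we have determined for which families $\cF$ the problem \CFD\ has polynomial compressions of arbitrarily good accuracy. For treewidth at least three, we have also found the best possible ratio. Three questions remain.
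\begin{enumerate}
\item Does every non-critical family admit a PSAKS? Our proof produces undeletable vertices, and subdividing edges does not eliminate them for classes such as outerplanar graphs.
\item What is the best ratio for treewidth two? By Theorem~\ref{thm:tw}, it lies between $3/2$ and $2$. More generally, which ratios occur as thresholds of critical families?
\item How small can the exponent of $k$ be for non-critical families? Our use of Ramsey's theorem makes it depend heavily on $\cF$ and $\eps$.
\end{enumerate}

\end{document}
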